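\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stable double layers and the Gibbons conjecture]{Stable double layers and the Gibbons conjecture for the extended Fisher-Kolmogorov P.D.E.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta\in(0,\sqrt8)$, we construct a bounded stable solution of the scalar equation $\Delta^2u-\beta\Delta u+u^3-u=0$ in the plane, which tends uniformly to $\pm1$ in one direction and is not one-dimensional. It follows that for this equation, the Gibbons conjecture and the planar De Giorgi conjecture for stable solutions hold if and only if $\beta\geq\sqrt8$. As a first step, we prove that the minimal heteroclinic of the corresponding O.D.E. is unique and nondegenerate.
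\end{abstract}

\maketitle

\section{Introduction and Statements}

The subject of this paper is the symmetry of the bounded solutions of the scalar extended Fisher-Kolmogorov P.D.E.
\begin{equation}\label{pde}
\Delta^2u-\beta\Delta u+u^3-u=0,\quad u:\R^n\to\R,\ n\geq2,\ \beta>0,
\end{equation}
also known as the fourth order Allen-Cahn equation. Its energy is
\[
E_\Omega(u):=\int_\Omega\Big[\frac12|\nabla^2u|^2+\frac\beta2|\nabla u|^2+W(u)\Big],\qquad W(u):=\frac14(1-u^2)^2 .
\]
A solution is \emph{one-dimensional} if it is a function of $x\cdot\nu$ for some unit vector $\nu$, and it is \emph{stable} if
\begin{equation}\label{stable}
\int_{\R^n}\big[|\nabla^2\varphi|^2+\beta|\nabla\varphi|^2+(3u^2-1)\varphi^2\big]\geq0,\quad\forall\varphi\in C_0^\infty(\R^n).
\end{equation}
We ask whether a bounded solution has to be one-dimensional when it is stable, or when
\begin{equation}\label{limits}
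\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\quad\text{uniformly in }x'\in\R^{n-1}.
\end{equation}
For the equation $\Delta u=u^3-u$, symmetry under \eqref{limits} is the Gibbons conjecture, proved in all dimensions in \cite{bbg,bhm,farina}. Symmetry under stability is a form of the De Giorgi conjecture. It is classical in the plane (cf. \cite{gg,ac}), it was recently obtained in $\R^3$ \cite{chan,liu}, and a proof up to dimension seven has been announced in \cite{openai}.

The one-dimensional solutions of \eqref{pde} solve the O.D.E. of Dee and van Saarloos \cite{dee}:
\begin{equation}\label{ode}
q''''-\beta q''+q^3-q=0,\quad\text{with action}\quad J(q):=\int_\R\Big[\frac12|q''|^2+\frac\beta2|q'|^2+W(q)\Big].
\end{equation}
By a \emph{heteroclinic} we mean a solution of \eqref{ode} such that $(q,q',q'',q''')\to(\pm1,0,0,0)$ at $\pm\infty$. The infimum of $J$ over the $H^2_{\rm loc}$ functions with limits $\pm1$ is attained, and the minimizers are heteroclinics \cite{ptv,kv,ps}, which are called \emph{minimal}. We set
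\[
L_v:=\partial_x^4-\beta\partial_x^2+3v^2-1,\qquad Q_v(\varphi):=\int_\R\big[|\varphi''|^2+\beta|\varphi'|^2+(3v^2-1)\varphi^2\big],
\]
and call a heteroclinic $q$ \emph{strictly stable} if $Q_q$ is nonnegative on $H^2(\R)$ and vanishes only on $\R q'$.

The value $\beta=\sqrt8$ separates two regimes (cf. \cite{pt}). If $\beta\geq\sqrt8$, the heteroclinic is monotone and unique up to translations \cite{vdb,kwapisz}. In this range, Bonheure and Hamel proved the Gibbons conjecture in \cite{bh}, where they also proposed an analog of the De Giorgi conjecture. We shall use their theorem in the following form: \emph{if $\beta\geq\sqrt8$, every solution of \eqref{pde} satisfying $|u|\leq1$ and \eqref{limits} depends only on $x_n$.} If $\beta<\sqrt8$, the equilibria $\pm1$ are saddle-foci and the comparison principle is lost. All heteroclinics oscillate around $\pm1$, and infinitely many of them are local minimizers of $J$ \cite{kv,kkv}. These are still one-dimensional solutions, and to our knowledge both symmetry questions were open in this range. Counterexamples to the Gibbons property were known for a different fourth order equation, of Willmore type \cite{mmr}.

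For systems, two-dimensional solutions with uniform limits are provided by the \emph{double layers} of Alama, Bronsard and Gui \cite{abg} and of Schatzman \cite{scha}, which join two distinct minimal heteroclinics (see also \cite{ms,ps2}). Smyrnelis \cite{source} constructed double layers for the vector version of \eqref{pde}, and our proof is built on his method. A function $u(t,x)$ is regarded as an orbit $U:t\mapsto u(t,\cdot)$ in a Hilbert space, the quantity $J-\min J$ serves as an effective potential, and the resulting action is minimized among constrained orbits joining two separated parts $F^\pm$ of its zero set. No comparison principle is involved. Here, we fix a minimal heteroclinic $q_0$ with $q_0(0)=0$, and work in
\[
\mathcal H:=q_0+H^1(\R),\qquad\langle\varphi,\psi\rangle:=\int_\R(2\varphi'\psi'+\beta\varphi\psi),\qquad\|\varphi\|^2:=\langle\varphi,\varphi\rangle .
\]
The symbols $\perp$ and $\dist$ refer to this inner product, and $J:=+\infty$ outside $q_0+H^2(\R)$. The norm is chosen so that for every bounded interval $I$,
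\begin{equation}\label{split}
E_{I\times\R}(u)=\int_I\Big[\frac12\|U''(t)\|^2_{L^2}+\frac12\|U'(t)\|^2+J(U(t))\Big]\dd t .
\end{equation}

The theorem of \cite{source} requires the set of minimal heteroclinics to be disconnected, and we shall see that this never happens for \eqref{pde}. We therefore confine the whole orbit to a set $\mathcal F\subset\mathcal H$ on which $J$ has two families of minimizers, and the difficulty is to keep it away from $\partial\mathcal F$. The elements of $\mathcal F$ consist of three distant layers. Since the tails oscillate, two adjacent layers can lock at a discrete set of distances (cf. \cite{cer,kv,sand}). In $F^-$ the left gap is short and the right one is long, while $F^+$ is the mirror image of $F^-$. To pass from $F^-$ to $F^+$, only the middle layer has to move. To reach the state of lower action with two short gaps, the outer layers have to move as well.

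The main observation is that in \eqref{split}, a heteroclinic $q$ behaves like a particle of mass $\|q'\|^2=J(q)$. We take as outer layers strictly stable heteroclinics with many transitions. They are so heavy that displacing them costs more than the whole passage of the middle layer. As in the work of Kohn and Sternberg \cite{ks}, a strict inequality for a limit problem then shows that the constraint is inactive. This leads to our main result.

\begin{theorem}\label{main}
Let $0<\beta<\sqrt8$. Then there exist a bounded stable solution $u\in C^\infty(\R^2)$ of \eqref{pde}, and two heteroclinics $q^-$, $q^+$ which are not translates of each other, such that
\begin{subequations}
\begin{equation}\label{lay1}
\lim_{t\to\pm\infty}\|u(t,\cdot)-q^\pm\|_{H^1(\R)}=0,
\end{equation}
\begin{equation}\label{lay2}
\lim_{x\to\pm\infty}u(t,x)=\pm1\quad\text{uniformly in }t\in\R.
\end{equation}
\end{subequations}
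\end{theorem}

Thus symmetry fails even when stability and \eqref{limits} are assumed together. The range of $\beta$ is optimal, and both questions receive the same answer.

\begin{theorem}\label{sharp}
Let $\beta>0$ and $n\geq2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\beta\geq\sqrt8$;
\item[(ii)] every bounded solution of \eqref{pde} in $\R^n$ satisfying \eqref{limits} is one-dimensional;
\item[(iii)] every bounded stable solution of \eqref{pde} in $\R^n$ satisfying \eqref{limits} is one-dimensional;
\item[(iv)] every bounded stable solution of \eqref{pde} in $\R^2$ is one-dimensional.
\end{itemize}
\end{theorem}

To start the construction for every $\beta\in(0,\sqrt8)$, we need one strictly stable heteroclinic. The argument that provides it also gives the uniqueness of the minimal heteroclinic, which is mentioned as an open problem in \cite{source}.

\begin{theorem}\label{unique}
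Let $0<\beta<\sqrt8$. The minimal heteroclinic of \eqref{ode} is unique up to translations, and it is strictly stable.
\end{theorem}

The solution of Theorem \ref{main} minimizes $E$ under small compactly supported perturbations. We do not claim that it does so under large ones. Like the heteroclinics in this range, it takes values outside $[-1,1]$ and is not monotone in $x$. The De Giorgi conjecture for monotone solutions is not addressed here.

\section{Properties of the heteroclinics and proof of Theorem \ref{unique}}\label{sec2}

In sections \ref{sec2}--\ref{sec4} we assume that $0<\beta<\sqrt8$. The characteristic roots of $L_1=\partial_x^4-\beta\partial_x^2+2$ are $\pm\lambda$ and $\pm\bar\lambda$, where
\[
\lambda=a+ib,\qquad a=\tfrac12(\sqrt8+\beta)^{1/2}>b=\tfrac12(\sqrt8-\beta)^{1/2}>0,
\]
and its fundamental solution is
\[
G(x)=G_0\,e^{-a|x|}\Big(\cos bx+\frac ab\sin b|x|\Big)=\re\big(\gamma_0e^{-\lambda|x|}\big),\qquad G_0=\frac1{4\sqrt2\,a},\quad\gamma_0=G_0\Big(1+\frac{ia}b\Big).
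\]

\begin{lemma}\label{tails}
Let $q$ be a heteroclinic.
\begin{itemize}
\item[(i)] $\|q'\|^2=J(q)$, and $\int_\R(1-q^2)^2+\beta\int_\R|q'|^2=3J(q)$.
\item[(ii)] The number $B_q:=\int_\R3(q^2-1)q'e^{\lambda x}\dd x$ is not zero. Setting $A_q:=\gamma_0B_q/\lambda$, we have
\[
q(x)-1=\re(A_qe^{-\lambda x})+O(e^{-3ax/2}),\quad\text{and}\quad q(x)-1=O(e^{-3ax/4}),\qquad\forall x\in\R.
\]
Both estimates may be differentiated any number of times.
\item[(iii)] If $q$ is strictly stable, there is $c\in(0,1)$ such that $\int_\R3(1-q^2)\varphi^2\leq(1-c)Q_1(\varphi)$ for all $\varphi\in H^2(\R)$ with $\varphi\perp q'$.
\end{itemize}
\end{lemma}

\begin{proof}
By the stable manifold theorem, $q\mp1$ and its derivatives are $O(e^{-3a|x|/4})$ at $\pm\infty$. Multiplying \eqref{ode} by $xq'$, we get $\int W(q)=\frac32\int|q''|^2+\frac\beta2\int|q'|^2$, and (i) follows.

The estimates in (ii) are trivial for $x\leq0$. The function $g:=3(q^2-1)q'$ and its derivatives are $O(e^{-3a|x|/2})$, and $L_1q'=-g$. Hence, for $x\geq0$,
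\[
q'(x)=-(G*g)(x)=-\re(\gamma_0B_qe^{-\lambda x})+O\Big(\int_x^\infty e^{a(y-x)}|g(y)|\dd y\Big),
\]
and the remainder is $O(e^{-3ax/2})$. The same computation applies to the derivatives of $g$, and an integration gives the expansion of $q$. The vector $Z=(q-1,q',q'',q''')$ solves $Z'=(\mathsf A+o(1))Z$ as $x\to+\infty$, where $\mathsf A$ has the simple eigenvalues $\pm\lambda,\pm\bar\lambda$. In a suitable Euclidean norm we thus have $|Z|'\geq-(a+o(1))|Z|$. Since $Z\neq0$, it cannot be $O(e^{-3ax/2})$, and so $B_q\neq0$.

Finally, $\int3(1-q^2)\varphi^2=Q_1(\varphi)-Q_q(\varphi)$ is sequentially weakly continuous in $H^2(\R)$. Its supremum over $\{Q_1(\varphi)\leq1,\ \varphi\perp q'\}$ is therefore attained, and it is less than $1$ by strict stability.
\end{proof}

The behaviour at $-\infty$ is obtained by applying (ii) to the heteroclinic $-q(-x)$. The first assertion of the next lemma is well known (cf. \cite{kv,pt}).

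\begin{lemma}\label{mass}
Let $q$ be a minimal heteroclinic with $q(0)=0$. Then $q$ is odd and positive on $(0,\infty)$. Moreover, $\mu:=\int_0^\infty(1-q^2)^2$ satisfies $\mu^2\leq1+\frac23\beta$.
\end{lemma}

\begin{proof}
The odd extensions of $q|_{[0,\infty)}$ and $q|_{(-\infty,0]}$ belong to $H^2_{\rm loc}$, and the sum of their actions is $2J(q)$. Both are therefore minimizers and solve \eqref{ode}, so they coincide with $q$. In the same way, $q$ is odd about each of its zeros. Since it is not periodic, it has only one zero.

The Cauchy-Schwarz inequality gives $\frac49=\big(\int_0^\infty(1-q^2)q'\big)^2\leq\mu\int_0^\infty|q'|^2$. By Lemma \ref{tails} (i) and a comparison with $\tanh(\omega x)$, we obtain for every $\omega>0$:
\[
\mu+\frac{4\beta}{9\mu}\leq\frac32J(q)\leq\frac45\omega^3+\beta\omega+\frac1{2\omega}.
\]
The choice $\omega=2/(3\mu)$ yields $\mu^2(\mu^2-\frac89\beta)\leq\frac{128}{135}$. If $\mu^2>1+\frac23\beta$, the left-hand side would exceed $(1+\frac23\beta)(1-\frac29\beta)$, which is at least $1$ because $\beta\leq3$.
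\end{proof}

\begin{lemma}\label{green}
Let $\theta:=\sqrt8/(\sqrt8+\beta)\in(0,1)$, and $\tilde G(x,y):=G(x-y)-G(x+y)$. Then
\[
\int_0^\infty\tilde G(x,y)^2\dd y\leq\frac{2.52+\theta}8\,G_0,\qquad\forall x\geq0.
\]
\end{lemma}

\begin{proof}
The integral is equal to $\int_\R G^2-(G*G)(2x)$. Differentiating at $c=2$ the identity
\[
\frac1{2\pi}\int_\R\frac{\dd k}{k^4+\beta k^2+c}=\frac1{2\sqrt c\,(\beta+2\sqrt c)^{1/2}},
\]
we find by Plancherel's theorem that $\int G^2=\frac{2+\theta}8G_0$. The critical points of $G$ are the multiples of $\pi/b$, so $G\geq-e^{-\pi a/b}G_0\geq-e^{-\pi}G_0$. From $|G(x)|\leq G_0(1+a|x|)e^{-a|x|}$ we get $\int|G|\leq4G_0/a=\theta<1$. As $\int G=\frac12$, the positive part $G_+$ has integral at most $\frac34$. Consequently, $G*G\geq-2\,G_+*G_-\geq-\frac32e^{-\pi}G_0\geq-0.065\,G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $q_1$, $q_2$ be minimal heteroclinics vanishing at $0$, possibly equal, and let $R:=3-q_1^2-q_1q_2-q_2^2$, which is an even function. We claim that
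\begin{equation}\label{odd}
\int_\R R\varphi^2<Q_1(\varphi)\quad\text{for every odd }\varphi\in H^2(\R)\setminus\{0\}.
\end{equation}
We use the Birman-Schwinger principle. The supremum of $\int R_+\varphi^2/Q_1(\varphi)$ over odd functions is the norm of $R_+^{1/2}L_1^{-1}R_+^{1/2}$ acting on odd $L^2$ functions. This operator is identified with the operator $\mathcal K$ on $L^2(0,\infty)$ with kernel $R_+^{1/2}(x)\tilde G(x,y)R_+^{1/2}(y)$. At a point where $0\leq q_1\leq q_2$, we have $R\leq2(1-q_1^2)+(1-q_2^2)$. Therefore $R_+^2\leq5[(1-q_1^2)^2+(1-q_2^2)^2]$ holds on all of $(0,\infty)$. Since $2R_+(x)R_+(y)\leq R_+^2(x)+R_+^2(y)$, Lemmas \ref{mass} and \ref{green} bound the Hilbert-Schmidt norm:
\[
\|\mathcal K\|_{HS}^2\leq\int_0^\infty R_+^2(x)\int_0^\infty\tilde G(x,y)^2\dd y\,\dd x\leq10\Big(1+\frac23\beta\Big)^{1/2}\,\frac{2.52+\theta}8\,G_0 .
\]
Now $(1+\frac23\beta)G_0^2=\frac1{12}\big(1-(1-\frac3{4\sqrt2})\theta\big)\leq\frac1{12}(1-0.46\,\theta)$. The inequality of arithmetic and geometric means, applied to $1-0.46\,\theta$ and two copies of $0.23(2.52+\theta)$, gives $(1-0.46\,\theta)(2.52+\theta)^2\leq0.72^3/0.23^2<7.1$. Thus $\|\mathcal K\|_{HS}^4\leq710/768<1$, which proves \eqref{odd}.

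The odd function $\varphi=q_1-q_2$ solves $L_1\varphi=R\varphi$, so it vanishes by \eqref{odd}. This is the uniqueness. Next, $Q_{q_0}\geq0$ by minimality, and the null set of $Q_{q_0}$ is the kernel of $L_{q_0}$, which is spanned by even and odd functions. By \eqref{odd} with $q_1=q_2=q_0$, all its elements are even. If it had dimension two or more, it would contain some $\varphi\neq0$ with $\varphi(0)=\varphi'(0)=0$. Then $\mathrm{sign}(x)\varphi$ would be an odd $H^2$ function on which $Q_{q_0}$ vanishes, contradicting \eqref{odd}.
\end{proof}

\section{Properties of the set $\mathcal F$ and of the effective potential $\mathcal W$}\label{sec3}

We begin with the limit problem, which depends only on $\beta$. Let $m:=J(q_0)$, $\ell:=\pi/b$, and
\[
\phi(s):=\int_0^se^{-a\tau}\sin b\tau\,\dd\tau,\qquad V(y,h):=\phi(\ell+h+y)+\phi(\ell+h-y)-\phi(2\ell).
\]
Below, $y$ will be the position of the middle layer relative to the outer ones, $2h$ the variation of the distance between the outer layers, and $M$ their mass. We write $m':=2Mm/(2M+m)$.

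\begin{lemma}\label{reduced}
There exist $\eta\in(0,\ell)$ and $M_0>0$ with the following properties. On $D:=[-2\ell,2\ell]\times[-\eta,\eta]$ the function $V$ is positive, except at the points $(\pm\ell,0)$ where it vanishes. Moreover, if
\[
V_1(y):=\min_{|h|\leq\eta}V(y,h),\qquad V_2(h):=\min_{|y|\leq2\ell,\ \pm}V(y,\pm h),\qquad\Lambda:=\int_{-\ell}^\ell\sqrt{2mV(y,0)}\,\dd y,
\]
then for every $M\geq M_0$:
\begin{equation}\label{gap}
\Lambda<\min\Big\{2\int_{-\ell}^{\ell}\sqrt{2m'V_1},\ \int_{-\ell}^{2\ell}\sqrt{2m'V_1},\ \int_0^\eta\sqrt{4MV_2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $V$ is even in $y$, $V(\ell,0)=0$, and $\partial_yV(y,0)=-2e^{-a\ell}\cosh(ay)\sin by$. Hence $V(y,0)>0$ for $|y|\leq2\ell$, $y\neq\pm\ell$. Since $\phi'=0$ and $\phi''>0$ at $0$ and at $2\ell$, the points $(\pm\ell,0)$ are strict local minima of $V$. By compactness, the first assertion holds for all small $\eta$. As $\eta\to0$, $V_1\to V(\cdot,0)$ uniformly on $[-2\ell,2\ell]$. We can thus fix $\eta$ so that the first two numbers in \eqref{gap}, with $m$ in place of $m'$, exceed $\Lambda$. It remains to let $M\to\infty$, since $m'\to m$ and $V_2>0$ on $(0,\eta]$.
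\end{proof}

In the rest of this section, $f$ is an arbitrary strictly stable heteroclinic, and $M:=J(f)$. By Lemma \ref{tails} (ii), $\Gamma:=A_{q_0}B_f\neq0$. We consider the large numbers $d$ such that $\Gamma e^{-ibd}=i|\Gamma|$, and define $\eps>0$ by $\eps^2:=|\Gamma|e^{-ad}$, so that
\begin{equation}\label{phase}
\re\big(\Gamma e^{-\lambda(d+s)}\big)=\eps^2\phi'(s),\quad\forall s\in\R.
\end{equation}
All statements are meant for $\eps$ small enough along this sequence. The constants $c,C>0$ and the symbols $O(\cdot)$, $o(1)$ depend only on $\beta$ and $f$. For $\xi\in\R^3$, we set
\[
s_1:=\xi_2-\xi_1-d,\quad s_2:=\xi_3-\xi_2-d,\qquad y:=\frac{s_1-s_2}2,\quad h:=\frac{s_1+s_2}2-\ell,
\]
and $\Xi:=\{\xi:|s_1|,|s_2|<5\ell\}$. Note that $V(y,h)=\phi(s_1)+\phi(s_2)-\phi(2\ell)$, and that $(y,h)\in D$ implies $\xi\in\Xi$. The configurations with three layers are
\[
z_\xi:=X_1+X_2+X_3,\qquad X_1:=f(x-\xi_1),\quad X_2:=q_0(\xi_2-x),\quad X_3:=-f(\xi_3-x).
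\]
We write $\partial_j:=\partial/\partial\xi_j$, $\zeta_j:=\partial_jz_\xi$, and $r_\xi:=z_\xi''''-\beta z_\xi''+z_\xi^3-z_\xi$. The isometry $(Sv)(x):=-v(-x)$ of $\mathcal H$ preserves $J$. Since $q_0$ is odd, it maps $z_\xi$ to $z_{(-\xi_3,-\xi_2,-\xi_1)}$. Thus it exchanges $s_1$ and $s_2$, and changes $(y,h)$ into $(-y,h)$.

The next estimates are of a type familiar in the theory of multi-pulses (cf. \cite{cer,sand}).

\begin{lemma}\label{inter}
The following hold uniformly for $\xi\in\Xi$.
\begin{itemize}
\item[(i)] The functions $r_\xi$, $\partial_ir_\xi$ and $\partial_i\partial_jr_\xi$ are $O(\eps^{3/2})$ in $L^2(\R)$.
\item[(ii)] $J(z_\xi)=J_\eps+\eps^2V(y,h)+O(\eps^3)$ in $C^2(\Xi)$, for a constant $J_\eps=2M+m+o(1)$.
\item[(iii)] $Q_{z_\xi}(w)\geq c\|w\|_{H^2}^2$ for every $w\in H^2(\R)$ such that $w\perp\zeta_1,\zeta_2,\zeta_3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $X_j$ solves \eqref{ode}, so
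\[
r_\xi=z_\xi^3-X_1^3-X_2^3-X_3^3=3(X_1+X_2)(X_2+X_3)(X_3+X_1).
\]
For $x\leq\xi_2$, Lemma \ref{tails} (ii) gives $X_2+X_3=O(e^{-a(\xi_2-x)})$ and $X_3+X_1=O(e^{-ad}+e^{-3a(x-\xi_1)/4})$. The $\xi$-derivatives of these factors obey the same bounds. Hence $r_\xi$ and its $\xi$-derivatives are $O(e^{-3ad/4}e^{-a|x-\xi_2|/4})$ there. The region $x\geq\xi_2$ is symmetric.

(ii) The number $J(z_\xi)$ depends only on $(s_1,s_2)$. Taking $\xi_1=0$, we have $\partial_{s_1}J(z_\xi)=-\partial_1J(z_\xi)=\int r_\xi f'$. With $g_2:=X_2-1$ and $g_3:=X_3+1$, the formula for $r_\xi$ reads
\[
r_\xi=3(f^2-1)g_2+3(f-1)g_2^2+g_3\,\Pi(f,g_2,g_3),
\]
where $\Pi$ is a polynomial. By Lemma \ref{tails} (ii), we have on the whole line
\[
g_2=\re\big(A_{q_0}e^{-\lambda(d+s_1)}e^{\lambda x}\big)+O(\eps^3e^{3ax/2}),\qquad g_2^2=O(\eps^3e^{3ax/2}),\qquad g_3=O(\eps^3e^{3ax/4}).
\]
The functions $(f-1)f'e^{3ax/2}$ and $f'e^{3ax/4}$ are integrable. In view of \eqref{phase}, it follows that $\partial_{s_1}J(z_\xi)=\eps^2\phi'(s_1)+O(\eps^3)$. This expansion may be differentiated with respect to $s_1$ and $s_2$, because the derivatives only fall on $g_2$ and $g_3$. The symmetry $S$ gives the same result for $\partial_{s_2}J(z_\xi)$, and (ii) follows by integration. The limit of $J_\eps$ is clear from the exponential decay of the tails.

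(iii) Consider sequences $\eps_k\to0$, $\xi^k$, and $w_k\perp\zeta_1,\zeta_2,\zeta_3$ with $Q_1(w_k)=1$. Let $f_1=f$, $f_2=-q_0$ and $f_3=Sf$. Up to subsequence, $w_k(\cdot+\xi_j^k)\rightharpoonup w^j$ in $H^2(\R)$, with $w^j\perp f_j'$. Since the three centers move apart, $\sum_jQ_1(w^j)\leq1$. From $|1-z_\xi^2|\leq C\sum_je^{-a|x-\xi_j|}$ and Lemma \ref{tails} (iii), we get
\[
1-Q_{z_{\xi^k}}(w_k)=\int3(1-z_{\xi^k}^2)w_k^2\to\sum_j\int3(1-f_j^2)(w^j)^2\leq1-c,
\]
with $c$ independent of the sequences. This proves (iii).
\end{proof}

We can now define the constraint:
\[
\mathcal F:=\big\{z_\xi+w:\ (y,h)\in D,\ w\in H^1(\R),\ w\perp\zeta_1,\zeta_2,\zeta_3,\ \|w\|\leq\eps^{1/4}\big\}.
\]
This set is bounded in $L^\infty(\R)$, and invariant under $S$ and under translations. We denote by $\mathcal T$ the larger set obtained by allowing $\xi\in\Xi$ and $\|w\|<2\eps^{1/4}$.

\begin{lemma}\label{coord}
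The set $\mathcal T$ is open in $\mathcal H$. The pair $(\xi,w)$ is uniquely determined by $v=z_\xi+w\in\mathcal T$, and is a $C^1$ function of $v$. Along any absolutely continuous path $U=z_\xi+w$ in $\mathcal T$, we have a.e.
\begin{equation}\label{speed}
|\dot\xi|+\|\dot w\|\leq C\|U'\|,\qquad\|U'\|^2\geq(1-o(1))(m'\dot y^2+2M\dot h^2).
\end{equation}
\end{lemma}

\begin{proof}
If $\xi,\xi'\in\Xi$ and $\|z_\xi-z_{\xi'}\|\leq4\eps^{1/4}$, then $|\xi-\xi'|=o(1)$. Indeed, we may assume that $\xi_1=0\leq\xi_1'$. As $\eps\to0$, both functions converge locally uniformly to $f$, and this forces $\xi_1'\to0$. Then $\xi-\xi'$ is bounded, and the same argument applies near $\xi_2$ and $\xi_3$.

The orthogonality conditions say that $\xi$ is a critical point of $\xi'\mapsto\frac12\|v-z_{\xi'}\|^2$. For $|\xi'-\xi|=o(1)$, the Hessian of this function is
\[
H:=\big(\langle\zeta_i,\zeta_j\rangle-\langle v-z_{\xi'},\partial_i\zeta_j\rangle\big)_{i,j}=\mathrm{diag}(M,m,M)+o(1),
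\]
by Lemma \ref{tails} (i). This gives the uniqueness, and the implicit function theorem gives the openness and the regularity. Along a path we have $(H\dot\xi)_j=\langle U',\zeta_j\rangle$. Multiplying by $\dot\xi_j$ and summing, we obtain
\[
\|U'\|^2\geq(1-o(1))(M\dot\xi_1^2+m\dot\xi_2^2+M\dot\xi_3^2).
\]
With $p:=(\xi_1+\xi_3)/2$, the last factor equals $2M\dot h^2+2M\dot p^2+m(\dot p+\dot y)^2$, which is at least $2M\dot h^2+m'\dot y^2$. Both estimates in \eqref{speed} follow.
\end{proof}

The effective potential and its zero set are
\[
\mathcal W(v):=J(v)-\inf_{\mathcal F}J\geq0\quad(v\in\mathcal F),\qquad F:=\{v\in\mathcal F:\mathcal W(v)=0\}.
\]

\begin{lemma}\label{pot}
\begin{itemize}
\item[(i)] For every $v=z_\xi+w\in\mathcal F$,
\begin{equation}\label{Wbound}
c\|w\|_{H^2}^2-C\eps^3\leq\mathcal W(v)-\eps^2V(y,h)\leq C\|w\|_{H^2}^2+C\eps^3 .
\end{equation}
\item[(ii)] If $v_k\in\mathcal F$ and $\mathcal W(v_k)\to0$, then up to translations and subsequence, $\|v_k-q\|_{H^2}\to0$ for some $q\in F$.
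\item[(iii)] $F=F^-\cup F^+$, where $F^+=SF^-\neq\varnothing$, and the elements of $F^\pm$ satisfy $\|w\|_{H^2}\leq C\eps^{3/2}$ and $(y,h)=(\pm\ell,0)+o(1)$.
\item[(iv)] Every $q\in F$ is a strictly stable heteroclinic, and $J(q)>2M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{taylor}
J(z_\xi+w)=J(z_\xi)+\int r_\xi w+\frac12Q_{z_\xi}(w)+\int\Big(z_\xi w^3+\frac14w^4\Big),
\end{equation}
and $\|w\|_{L^\infty}\leq C\eps^{1/4}$. By Lemma \ref{inter}, \eqref{Wbound} holds with $J(v)-J_\eps$ in place of $\mathcal W(v)$. Since $\min_DV=0$, we deduce that $\inf_{\mathcal F}J=J_\eps+O(\eps^3)$, and (i) follows.

(ii) We translate $v_k=z_{\xi^k}+w_k$ so that $\xi_2^k=0$. By (i), up to subsequence, $\xi^k\to\xi$ and $w_k\rightharpoonup w$ in $H^2$. Then $q:=z_\xi+w\in\mathcal F$. The three terms of $J$ are weakly lower semicontinuous, so $q\in F$ and each of them converges. Therefore $v_k''$, $v_k'$ and $v_k^2-1$ converge strongly in $L^2$. By interpolation $v_k\to q$ uniformly, so that $|v_k+q|\geq1$ outside a fixed compact set for large $k$. Thus $v_k-q\to0$ in $L^2$ as well.

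(iii) By (ii), $F\neq\varnothing$. The rest follows from \eqref{Wbound}, Lemma \ref{reduced} and the symmetry $S$.

(iv) By (iii) and Lemma \ref{coord}, $q=z_\xi+w$ is an interior point of $\mathcal F$. Hence it solves \eqref{ode}, and it is a heteroclinic since $q-q_0\in H^2$. Also $J(q)=2M+m+o(1)$. Let us write $z=z_\xi$, $r=r_\xi$. We have the identities
\begin{gather*}
L_q=L_z+6zw+3w^2,\qquad L_zw=-r-3zw^2-w^3,\\
\partial_jr=L_z\zeta_j,\qquad\partial_i\partial_jr=L_z\partial_i\zeta_j+6z\zeta_i\zeta_j .
\end{gather*}
Together with (iii) and Lemma \ref{inter} (i), they give $\|L_q\zeta_j\|_{L^2}\leq C\eps^{3/2}$, and
\[
\int6zw\zeta_i\zeta_j=-\int(L_zw)\,\partial_i\zeta_j+O(\eps^3)=\int r\,\partial_i\zeta_j+O(\eps^3).
\]
Consequently,
\[
\int\zeta_iL_q\zeta_j=\int(\zeta_iL_z\zeta_j+r\,\partial_i\zeta_j)+O(\eps^3)=\partial_i\partial_jJ(z_\xi)+O(\eps^3).
\]
Consider the hyperplane of $H^2(\R)$ formed by the functions $\varphi=\alpha_1\zeta_1+\alpha_3\zeta_3+\psi$ with $\psi\perp\zeta_1,\zeta_2,\zeta_3$. By Lemma \ref{inter} (ii) and (iii),
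\[
Q_q(\varphi)\geq\eps^2\big(\phi''(s_1)\alpha_1^2+\phi''(s_2)\alpha_3^2\big)-C\eps^3|\alpha|^2-C\eps^{3/2}|\alpha|\,\|\psi\|_{H^2}+c\|\psi\|_{H^2}^2 .
\]
Each $s_i$ is close to $0$ or $2\ell$, so $\phi''(s_i)\geq c$, and $Q_q$ is positive definite on this hyperplane. As $L_qq'=0$, the function $q'$ spans a complement of the hyperplane, and $Q_q(\varphi+\tau q')=Q_q(\varphi)$ for all $\tau\in\R$. Thus $q$ is strictly stable.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

By Theorem \ref{unique}, the previous section applies to $f=q_0$. Lemma \ref{pot} (iv) produces a strictly stable heteroclinic with more than twice its action, which can be used in turn as $f$. After finitely many steps, we obtain a strictly stable heteroclinic $f$ with $M=J(f)\geq M_0$. We fix this $f$, so that \eqref{gap} holds, and then take $\eps$ small.

We call \emph{orbit in $\mathcal F$} a map $U(t)=u(t,\cdot)$ such that $u-q_0\in H^2(I\times\R)$ for every bounded interval $I$, and $U(t)\in\mathcal F$ for all $t$. Such a map belongs to $H^1_{\rm loc}(\R;\mathcal H)$, and has continuous coordinates $\xi(t)$, $y(t)$, $h(t)$, $w(t)$. Following \cite{source}, we introduce the action
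\[
\mathcal J_I(U):=\int_I\Big[\frac12\|U''(t)\|_{L^2}^2+\frac12\|U'(t)\|^2+\mathcal W(U(t))\Big]\dd t .
\]
By \eqref{split}, it equals $E_{I\times\R}(u)-|I|\inf_{\mathcal F}J$ when $I$ is bounded. We minimize $\mathcal J_\R$ in the class
\[
\mathcal A:=\Big\{U\text{ orbit in }\mathcal F:\ \lim_{t\to\pm\infty}\dist(U(t),F^\pm)=0\Big\}.
\]
From $\frac12\|U'\|^2+\mathcal W\geq\sqrt{2\mathcal W}\,\|U'\|$, \eqref{speed} and \eqref{Wbound}, every orbit in $\mathcal F$ satisfies
\begin{equation}\label{lower}
\mathcal J_I(U)\geq(1-o(1))\,\eps\int_I\Big[2\big(V(y,h)-C\eps\big)_+\big(m'\dot y^2+2M\dot h^2\big)\Big]^{1/2}\dd t .
\end{equation}

\begin{lemma}\label{upper}
$\inf_{\mathcal A}\mathcal J_\R\leq\eps(\Lambda+o(1))$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By truncating the heteroclinic solution of $\dot Y=\sqrt{2V(Y,0)/m}$, we find $T>0$ and a smooth function $Y:\R\to[-\ell,\ell]$ such that $Y(\tau)=\pm\ell$ for $\pm\tau\geq T$, and $\int[\frac m2\dot Y^2+V(Y,0)]\leq\Lambda+\delta$. Take $q=z_\xi+w\in F^-$, translated so that $\xi_1+\xi_3=0$. Then $\xi_2=-\ell+o(1)$, and $Sz_\xi=z_{(\xi_1,-\xi_2,\xi_3)}$. We set
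\[
U(t):=z_{(\xi_1,\ |\xi_2|Y(\eps t)/\ell,\ \xi_3)}\quad\text{for }|t|\leq T/\eps .
\]
Since $\|\zeta_2\|^2=m$ and $\|U''\|_{L^2}=O(\eps^2)$, \eqref{Wbound} shows that this piece has action at most $\eps(\Lambda+2\delta)$ for small $\eps$. On the two adjacent unit intervals, we join $q$ to $z_\xi$ and $Sz_\xi$ to $Sq$, by multiplying $w$ and $Sw$ by a smooth cut-off in $t$. This costs $O(\eps^2)$. We extend $U$ by the constants $q$ and $Sq$, and obtain an element of $\mathcal A$.
\end{proof}

\begin{proof}[Construction of a minimizer in $\mathcal A$]
Let $\{U_k\}\subset\mathcal A$ be a minimizing sequence. By translations in $t$ and $x$, we may assume that $y_k(0)=0$ and $\xi_2^k(0)=0$. By \eqref{speed}, $\dot\xi^k$ is bounded in $L^2(\R)$, so up to subsequ$\xi^k\to\xi$ locally uniformly. By \eqref{Wbound}, $u_k-q_0$ is bounded in $H^2(I\times\R)$ for every bounded $I$, and we may assume that it converges weakly to $u-q_0$ in these spaces. Then $U_k(t)\rightharpoonup U(t)$ in $\mathcal H$ for every $t$. The conditions defining $\mathcal F$ pass to the limit, so $U$ is an orbit in $\mathcal F$ with coordinates $\xi(t)$. The lower semicontinuity of $E_{I\times\R}$ and the sign of $\mathcal W$ give $\mathcal J_\R(U)\leq\inf_{\mathcal A}\mathcal J_\R$.

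It remains to check the behaviour of $U$ at $\pm\infty$. The map $U$ is uniformly continuous in $\mathcal H$, and $\mathcal W(U)$ is integrable. By Lemma \ref{pot} (ii), $\mathcal W$ is bounded away from zero outside any uniform neighbourhood of $F$. Hence $\dist(U(t),F)\to0$ as $|t|\to\infty$, and at each end $U$ approaches either $F^-$ or $F^+$.

Suppose that it approaches $F^+$ as $t\to-\infty$. For large $k$, the function $y_k$ then takes in succession the values $-\ell+o(1)$, $\ell+o(1)$, $0$ and $\ell+o(1)$. Since $V_1$ is even, \eqref{lower} gives
\[
\mathcal J_\R(U_k)\geq\eps\Big(2\int_{-\ell}^\ell\sqrt{2m'V_1}-o(1)\Big),
\]
which contradicts \eqref{gap} and Lemma \ref{upper}. For the same reason, $U$ cannot approach $F^-$ as $t\to+\infty$. Therefore $U\in\mathcal A$, and $U$ is a minimizer.
\end{proof}

\begin{proof}[The constraint is inactive]
By Lemma \ref{coord}, if $U(t)$ is not an interior point of $\mathcal F$, then $\|w(t)\|=\eps^{1/4}$, or $|y(t)|=2\ell$, or $|h(t)|=\eta$. Recall that near $t=\pm\infty$ we have $\|w\|\leq C\eps^{3/2}$ and $(y,h)=(\pm\ell,0)+o(1)$.
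\begin{itemize}
\item In the first case, $\|w\|$ crosses the interval $[\eps^{1/4}/2,\eps^{1/4}]$, where $\mathcal W\geq c\eps^{1/2}$. By \eqref{speed}, $\mathcal J_\R(U)\geq\int\sqrt{2\mathcal W}\,\|U'\|\geq c\eps^{1/2}$.
\item In the second case, $y$ crosses $[-\ell+o(1),2\ell]$ or the symmetric interval. By \eqref{lower}, $\mathcal J_\R(U)\geq\eps\big(\int_{-\ell}^{2\ell}\sqrt{2m'V_1}-o(1)\big)$.
\item In the third case, $|h|$ crosses $[o(1),\eta]$. By \eqref{lower}, $\mathcal J_\R(U)\geq\eps\big(\int_0^\eta\sqrt{4MV_2}-o(1)\big)$.
\end{itemize}
For small $\eps$, each of these bounds is incompatible with Lemma \ref{upper} and \eqref{gap}. Thus $U(t)$ lies in the interior of $\mathcal F$ for every $t$.

Given $\varphi\in C_0^\infty(\R^2)$, it follows that $u+\sigma\varphi$ defines an element of $\mathcal A$ when $|\sigma|$ is small. By \eqref{split}, $E_{\mathrm{supp}\,\varphi}(u)\leq E_{\mathrm{supp}\,\varphi}(u+\sigma\varphi)$. The first variation shows that $u$ is a weak solution of \eqref{pde}, and the second gives \eqref{stable}. Since $\mathcal F$ is bounded in $L^\infty$, $u$ is bounded, and hence smooth by interior elliptic estimates.
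\end{proof}

\begin{proof}[Convergence at infinity]
From now on $\eps$ is fixed, and the constants may depend on it. We have to exclude a drift of the layers, which would destroy the uniformity in \eqref{lay2}. As in \cite{scha}, this relies on nondegeneracy.

Let $q\in F$, and $q^\tau:=q(\cdot-\tau)$. Arguing as in Lemma \ref{coord}, every $v$ in a small uniform neighbourhood of $\{q^\tau\}_{\tau\in\R}$ in $\mathcal H$ can be written as $v=q^\tau+\psi$ with $\psi\perp(q^\tau)'$ small. Here $\tau$ is a $C^1$ function of $v$ with bounded derivative. By Lemma \ref{pot} (iv), Lemma \ref{tails} (iii), and the expansion \eqref{taylor} around $q^\tau$,
\begin{equation}\label{quad}
\mathcal W(v)\geq c\|\psi\|_{H^2}^2 .
\end{equation}
In particular, this neighbourhood contains no other point of $F$. By Lemma \ref{pot} (ii), $F$ consists of the translates of finitely many functions. Hence, for some $q\in F^+$ and all large $t$, we have $U(t)=q^{\tau(t)}+\psi(t)$, with $\|\psi(t)\|\to0$ and $|\dot\tau|\leq C\|U'\|$.

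Let $T$ be large, $I:=[T,T+1]$ and $\bar q:=q^{\tau(T)}$. From \eqref{quad} and the bound on $\dot\tau$, we get
\[
\|u-\bar q\|^2_{H^2(I\times\R)}\leq C\mathcal J_I(U),
\]
and the right-hand side tends to zero as $T\to\infty$. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $q$ is an interior point of $\mathcal F$, the orbit $\tilde U(t):=\bar q+\chi(t-T)(U(t)-\bar q)$ belongs to $\mathcal A$ for large $T$. As $\bar q$ solves \eqref{ode} and $\mathcal W(\bar q)=0$, we have $\mathcal J_I(\tilde U)\leq C\|u-\bar q\|_{H^2(I\times\R)}^2$. The minimality of $U$ now gives, for $\omega(T):=\mathcal J_{[T,\infty)}(U)$,
\[
\omega(T)\leq C\big(\omega(T)-\omega(T+1)\big).
\]
So $\omega$ decays exponentially. Since $\int_T^{T+1}\|U'\|\leq\sqrt{2\omega(T)}$, the function $\|U'\|$ is integrable near $+\infty$, and $U(t)$ converges in $\mathcal H$ to some $q^+\in F^+$. Likewise, $U(t)\to q^-\in F^-$ as $t\to-\infty$. This is \eqref{lay1}.

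The coordinate $y$ is invariant under translations and has opposite signs at $q^-$ and $q^+$, so these heteroclinics are not translates of each other. Finally, by \eqref{lay1} the set $\{U(t)-q_0:t\in\R\}$ is relatively compact in $H^1(\R)$. Its elements therefore tend to zero at infinity uniformly, which is \eqref{lay2}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $\beta<\sqrt8$, and let $u$ be given by Theorem \ref{main}. A one-dimensional function satisfying \eqref{lay2} is independent of $t$, so $u$ is not one-dimensional. The solution $u(x_1,x_n)$ in $\R^n$ satisfies \eqref{limits}, and it is stable, as one sees by applying \eqref{stable} on each $(x_1,x_n)$-plane. Thus (ii), (iii) and (iv) all fail.

Assume now that $\beta\geq\sqrt8$. Here the equation has a cooperative structure and known techniques apply; we give the details for completeness. Let $T:=-\Delta+\beta/2$. Its fundamental solution $K$ is positive, even and exponentially decaying, with $\int K=2/\beta$. Recall that all the derivatives of a bounded solution of \eqref{pde} are bounded. The next lemma combines an auxiliary function of the type used by Dunninger \cite{dun} with the factorization behind the a priori bounds of \cite{bh}.

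\begin{lemma}\label{bound}
If $\beta\geq\sqrt8$, every bounded solution of \eqref{pde} satisfies $|u|\leq1$.
\end{lemma}

\begin{proof}
Let $v:=\Delta u$ and $P:=\frac12v^2+\frac14(u^2-1)_+^2$. We claim that $\sup P\leq1/(2\beta^2)$. To prove this, we may replace $u$ by a limit of its translates, and assume that the supremum is attained at the origin. On the set $\{|u|>1\}$ we have
\[
\Delta P=|\nabla v|^2+\beta v^2+(3u^2-1)|\nabla u|^2\geq0 .
\]
If $|u(0)|>1$, the strong maximum principle gives $v=0$ near $0$, which contradicts \eqref{pde}. Hence $|u(0)|\leq1$, and $v^2$ is also maximal at $0$. At this point $0\geq v\Delta v=\beta v^2+v(u-u^3)$, so $|v(0)|\leq1/\beta$. The claim follows, and it implies that $\rho:=\sup|u|\leq\sqrt2$.

Equation \eqref{pde} reads $u=\frac{\beta^2}4K*K*g(u)$, with $g(s):=s+\frac4{\beta^2}(s-s^3)$. Therefore $\rho\leq\max_{[0,\rho]}|g|$. As $\beta^2\geq8$, the function $g$ increases from $0$ to $1$ on $[0,1]$, and $0<g(s)<s$ on $(1,\sqrt2]$. This excludes $\rho>1$.
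\end{proof}

Lemma \ref{bound} and the theorem of Bonheure and Hamel give (ii), and hence (iii). For (iv) we use the logarithmic cut-off argument, as is done for cooperative systems in \cite{fg} and for convolution equations in \cite{hrsv}. Let $u$ be a nonconstant bounded stable solution in $\R^2$. We set $v:=Tu$ and $\kappa:=\beta^2/4+1-3u^2\geq3(1-u^2)\geq0$. Then
\begin{equation}\label{system}
\nabla u=K*\nabla v,\qquad\nabla v=K*(\kappa\nabla u).
\end{equation}
Stability means that $\int\kappa\varphi^2\leq\int(T\varphi)^2$ for $\varphi\in H^2(\R^2)$. It implies that
\[
2\int\kappa\,g_1\,(K*g_2)\leq\int\kappa g_1^2+\int g_2^2,\qquad\forall g_1,g_2\in L^2(\R^2).
\]
We take $g_1=\chi|\nabla u|$ and $g_2=\chi|\nabla v|$ with $0\leq\chi\in C_0^\infty(\R^2)$, and rewrite the right-hand side by means of \eqref{system}. With $\dd\nu:=K(x-y)\kappa(x)\,\dd x\,\dd y$, we obtain
\begin{multline*}
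2\iint\big[|\nabla u(x)||\nabla v(y)|-\nabla u(x)\cdot\nabla v(y)\big]\chi(x)\chi(y)\,\dd\nu\\
\leq\iint\nabla u(x)\cdot\nabla v(y)\,\big(\chi(x)-\chi(y)\big)^2\dd\nu\leq C\int|\nabla\chi|^2 .
\end{multline*}
In the plane we can let $\chi\to1$ locally uniformly with $\int|\nabla\chi|^2\to0$. Hence the bracket vanishes whenever $\kappa(x)>0$. Choose $x_0$ such that $\nabla u(x_0)\neq0$. Then $|u(x_0)|<1$ and $\kappa(x_0)>0$, so $\nabla v$ is everywhere parallel to $\nabla u(x_0)$. By \eqref{system} the same is true of $\nabla u$, and $u$ is one-dimensional. \qed

\end{document}
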